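# CMC slices near the initial singularity: the sharp rate, convexity, and the first-order term of the length spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersson proved that the marked length spectrum of the constant mean curvature (CMC) slices of a simplicial flat spacetime converges to that of the initial singularity. Belraouti extended this to general flat spacetimes. We prove convergence in every dimension for all three signs of the curvature. In the flat and anti-de Sitter cases we obtain the optimal rate, uniformly over all homotopy classes. For flat spacetimes with compact hyperbolic Cauchy surface we show that lengths are jointly convex in CMC time and holonomy, and we determine the first-order term at the singularity.

## 1. Introduction

Let $V$ be a maximal globally hyperbolic spacetime of dimension $n+1\ge3$, with compact Cauchy hypersurfaces and constant curvature $\kappa\in\{-1,0,1\}$. Put $\Gamma=\pi_1V$. We assume that $V$ is one of the following:

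- flat and past incomplete;
- anti-de Sitter;
- de Sitter, future complete, and hyperbolic in the sense of [4].

By Andersson–Barbot–Béguin–Zeghib [3, 4], a neighbourhood of the past end of $V$ is then foliated by compact CMC Cauchy hypersurfaces, whose mean curvature $\tau$ is a time function tending to $-\infty$. Up to time reversal, the spacetimes we have excluded have no CMC time function.

We use the time $t=-1/\tau$, with $\tau$ normalised as a trace, as in [1]. Let $M_t$ be the leaves, and let $\ell_t(\gamma)$ be the translation length of $\gamma\in\Gamma$ on the universal cover $\tilde M_t$. The *cosmological time* $\rho(p)$ is the supremum of the lengths of past causal curves from $p$. Its level sets are denoted by $S_a$.

### Known results

Benedetti and Guadagnini [8] conjectured that, for $\kappa=0$ and $n=2$, the spectrum $\ell_t$ converges as $t\to0$ to that of the real tree dual to Mess's measured lamination [14].

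- Andersson [1] proved this for simplicial flat spacetimes of every dimension.
- Bonsante [9] proved that, in flat spacetimes with compact hyperbolic Cauchy surface, the spectra of the cosmological levels converge to the spectrum of the singularity.
- Belraouti [6] proved the conjecture. In [7] he proved equivariant Gromov convergence to the completed singularity for all non-elementary flat spacetimes, in every dimension.
- For $\kappa=\pm1$, the paper [7] treats $n=2$ and time functions with convex levels. It notes that CMC levels need not be convex in the anti-de Sitter case, and leaves their convexity open in the de Sitter case.

These convergence theorems, the strongest I know of, give no rate.

### New results

**Theorem A.**

1. *The distances in $\tilde M_t$ between the gradient lines of $t$ converge as $t\to0$. So do the distances in $\tilde S_a$ between the gradient lines of $\rho$, as $a\to0$. The two limits define the same complete metric space $\mathcal X$, up to $\Gamma$-equivariant isometry. In particular, both families converge to $\mathcal X$ in the equivariant Gromov topology. Both length spectra converge to the translation length function $s$ of $\mathcal X$.*

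2. *Suppose $\kappa\le0$ or $n=2$. There are $t_0,C>0$ such that, for all $t\le t_0$ and all $\gamma\in\Gamma$,*
$$-Ct^2\,\ell_{t_0}(\gamma)\le \ell_t(\gamma)-s(\gamma)\le Ct\,\ell_{t_0}(\gamma).$$

The order $t$ is optimal for each $\kappa$. In the cone of curvature $\kappa$ over a closed hyperbolic manifold, $s=0$ and $\ell_t=nt\lambda/\sqrt{1-\kappa n^2t^2}$, where $\lambda$ denotes hyperbolic length.

The remaining results concern all flat spacetimes with compact hyperbolic Cauchy surface. Let $\Gamma\subset SO^+(n,1)$ be a torsion-free cocompact lattice. A cocycle $\beta\in Z^1(\Gamma,\mathbb R^{n,1})$ defines the affine action $x\mapsto\gamma x+\beta_\gamma$. The corresponding spacetime is $V=\Omega/\Gamma$, where $\Omega$ is a *regular domain* [9]: the interior of an intersection of futures of null hyperplanes, not all parallel. The leaves $M_t$ exist for all $t>0$ [2].

Fix $\gamma\neq1$, with hyperbolic translation length $\lambda$. Write $\ell(t,\beta)=\ell_t(\gamma)$ and $\ell(0,\beta)=s(\gamma)$.

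**Theorem B.** *The function $\ell$ is convex and positively homogeneous on $[0,\infty)\times Z^1(\Gamma,\mathbb R^{n,1})$, and nondecreasing in $t$. Consequently there is a number $c(\gamma)\geq0$ with*
$$\ell_t(\gamma)=s(\gamma)+c(\gamma)\,t+o(t)\qquad(t\to0).$$
*For all $t>0$,*
$$\max\{\,s(\gamma)+c(\gamma)t,\ n\lambda t-\ell(0,-\beta)\,\}\le\ell_t(\gamma)\le s(\gamma)+n\lambda t .$$

Theorem C in §5 gives a formula for $c(\gamma)$, for every $n$ and $\beta$, in terms of the CMC hypersurfaces of the tangent cones of $\Omega$. The formula simplifies when $V$ comes from a measured lamination $\mathcal L$, that is, when $V$ is simplicial in the sense of [1] or when $n=2$. A *gap* is the closure of a component of $\mathbb H^n\setminus\tilde{\mathcal L}$.

**Theorem D.** *Let $V$ be simplicial, or let $n=2$. If $s(\gamma)=0$, then $c(\gamma)\ge\lambda$. If $s(\gamma)>0$, then*
$$c(\gamma)=\sum_F D(F,P_F,P'_F).$$
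*The sum runs over the gaps crossed by the axis of $\gamma$, modulo $\langle\gamma\rangle$, and $P_F,P_F'$ are the entry and exit leaves. The number $D(F,P,P')$, defined in (11), depends only on the isometry class of the triple, and*
$$(n-1)\operatorname{dist}(P,P')\le D(F,P,P')\le n\operatorname{dist}(P,P').$$
*In particular, the sum does not depend on the transverse measure. Moreover:*

1. *if $V$ is simplicial, then $c(\gamma)>0$ for all $\gamma\ne1$;*
2. *if $n=2$, then $c\equiv0$ if and only if every gap is an ideal triangle.*

Thus the error in Andersson's theorem is asymptotic to $c(\gamma)/|\tau|$, with $c(\gamma)>0$.

I do not prove a rate for de Sitter spacetimes with $n\ge3$, nor a first-order expansion for $\kappa\ne0$.

**Sources of ideas.** The comparison of CMC time with cosmological time comes from [1, 3, 4]. The projection in Lemma 3 is Belraouti's [6, 7], here used without exact convexity. Convexity of flat CMC slices is due to Treibergs [15]. Support functions are used as in [10]. Proposition 5 is analogous to Álvarez Paiva's duality for geodesics on convex hypersurfaces [5].

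## 2. Estimates for the two time functions

Let $\nu$ be the future unit normal of a spacelike hypersurface and $D$ its Levi-Civita connection. Put $K(X,Y)=\langle\nabla_X\nu,Y\rangle$, with eigenvalues $k_1\le\dots\le k_n$. On $M_t$ we have $\operatorname{tr}K=1/t$. By the Gauss equation, the principal planes have curvature $\kappa-k_ik_j$. Constants $C$ depend only on $V$ and may change from line to line.

Fix a small $t_0\le 1/(2n)$. For $t\le t_0$ we have $|K|^2\ge1/(nt^2)\geq4n$, and so
$$|K|^2\pm n\ge \frac1{2nt^2}.\tag{1}$$
Along the normal flow the metric is $-N^2dt^2+g_t$, where
$$\partial_tg_t=2NK,\qquad -\Delta N+(|K|^2-n\kappa)N=t^{-2}.\tag{2}$$
The potential in (2) is positive. Hence the implicit function theorem and the maximum principle show that the foliation is smooth and that $N>0$.

**Lemma 1.** *There is $C_1\geq1$ such that, for $t\le t_0$,*
$$-2nt\le k_i\le 2/t,\qquad C_1^{-1}\le N\le C_1,\qquad |DN|\le C/t .$$
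*If $\kappa\ge0$, then $k_1\ge0$. If $\kappa=1$ and $n=2$, then $k_1k_2\ge1$. If $\kappa=0$, then $0\le k_i\le 1/t$ and $1\le N\le n$ for all $t>0$.*

*Proof.* The tensor $K$ is Codazzi with constant trace. At a minimum point of $k_1$ on $M_t$, Simons' identity gives
$$0\le(\Delta K)_{11}=\sum_j(k_1-k_j)(\kappa-k_1k_j)=k_1(|K|^2+n\kappa)-\frac{\kappa+k_1^2}{t}.\tag{3}$$
If $k_1<0$ there, then (1) gives $|k_1|/(2nt^2)\le-\kappa/t$. Hence $\kappa=-1$ and $|k_1|\le2nt$. The upper bounds on $k_i$ follow from $\operatorname{tr}K=1/t$.

Let $\kappa=1$ and $n=2$. The product $k_1k_2=k_1(t^{-1}-k_1)$ is smallest where $k_1$ is smallest. At such a point, either $k_1<k_2$ and (3) gives $k_1k_2\ge1$, or $k_1k_2=1/(4t^2)\ge1$.

The bounds on $N$ follow by evaluating (2) at the extrema of $N$. For $\kappa=0$ use $1/(nt^2)\le|K|^2\le1/t^2$; no restriction on $t$ is needed in that case.

Finally, the metrics $t^{-2}g_t$ have uniformly bounded sectional curvature, and in these metrics $N$ and $\Delta N$ are uniformly bounded. Pull back by the exponential map to a ball of fixed radius. The interior elliptic estimate gives $|DN|_{g_t}\le C/t$. ∎

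It follows that
$$C_1^{-1}t\le\rho\le C_1t,\qquad\text{and}\qquad t\le\rho\le nt\quad\text{if }\kappa=0.\tag{4}$$

The function $\rho$ is not smooth in general. We approximate it by the distance from $M_\epsilon$.

**Lemma 2.** *There is $a_0>0$ such that, for small $\epsilon$, the future normal exponential map embeds $[0,a_0]\times M_\epsilon$ in $\{t<t_0\}$. Let $\rho_\epsilon$ be the distance parameter, and let $S^\epsilon_r=\{\rho_\epsilon=r\}$.*

*(a) The principal curvatures of $S_r^\epsilon$ lie in $[-C(r+\epsilon),\,C/r]$.*

*(b) If $\kappa\le0$ or $n=2$, the sectional curvature of $S^\epsilon_r$ is at most $C\epsilon/r$.*

*(c) On $\{\rho<a_0\}$, the function $\rho$ is locally $C^{1,1}$ and $\rho_\epsilon\to\rho$ in $C^1_{\rm loc}$. The hyperbolic angle between $\nabla\rho$ and $\nabla t$ is at most $C$.*

*Proof.* Take $a_0=t_0/(4C_1)$. Along the normal geodesics, the principal curvatures solve $k'=\kappa-k^2$. By Lemma 1 there are no focal points for $r\le a_0$, and
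$$-\tan(r+2n\epsilon)\le k\le\cot r\quad(\kappa=-1),\qquad 0\le k\le\coth r\quad(\kappa\ge0).$$
This gives (a), and it gives (b) for $\kappa\le0$. For $\kappa=1$ and $n=2$, use Lemma 1 and the identity
$$(k_1k_2-1)'=-(k_1+k_2)(k_1k_2-1).$$

*Embedding.* As long as the normal geodesics exist and stay in $\{t<t_0\}$, each parallel hypersurface is compact, immersed and spacelike. Its projection to $M_\epsilon$ along the gradient lines of $t$ is a covering homotopic to the identity. So the parallel hypersurface is a graph, and these graphs move strictly to the future as $r$ increases.

They sweep out a region with metric $-d\rho_\epsilon^2+g^\epsilon_{\rho_\epsilon}$. In that region the length of a causal curve is at most the increase of $\rho_\epsilon$ along it. Therefore
$$C_1^{-1}(t-\epsilon)\le\rho_\epsilon\le\rho\le\rho_\epsilon+C_1\epsilon.\tag{5}$$
For $\epsilon\le t_0/4$, the geodesics thus stay in the compact set $\{\epsilon\le t\le t_0/2\}$. By global hyperbolicity they extend up to $r=a_0$. Points to the future of the swept region have $\rho\ge a_0$. So the region contains any given compact subset of $\{\rho<a_0\}$ once $\epsilon$ is small.

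*Angle bound.* Write the velocity of a normal geodesic as $E\nu+Y$, where $\nu$ is normal and $Y$ is tangent to $M_t$. Then $|Y|\le E$, and
$$\frac{dt}{dr}=\frac EN,\qquad \frac{dE}{dr}=-E\,Y(\log N)-K(Y,Y).$$
Lemma 1 gives $|d\log E/d\log t|\le C$. Put $\theta=1/(4C_1^2)$ and suppose $\theta t\ge\epsilon$. By (4) and (5),
$$\frac{t}{2C_1}\le r(t)-r(\theta t)=\int_{\theta t}^t\frac NE\,dt'\le\frac{Ct}{E(t)} .$$
Hence $E\le C$ on $\{t\ge\epsilon/\theta\}$.

Together with (a), this bounds the gradient and the Hessian of $\rho_\epsilon$ on compact sets, uniformly in $\epsilon$. Now (5) and the Arzelà–Ascoli theorem give (c). ∎

In particular, $S_r^\epsilon\to S_r$ as $C^1$ graphs, locally uniformly in $r\in(0,a_0)$. The gradient lines of $\rho_\epsilon$ converge to those of $\rho$. For $f\in\{t,\rho\}$, we call the gradient lines of $f$ in $\tilde V$ the *$f$-lines*. In Lemma 3 and §3 we use only levels with $t\le t_0$ or $\rho<a_0$, respectively.

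**Lemma 3.** *Let $f\in\{t,\rho\}$, and let $\Sigma\subset\{f\le b\}$ be a $C^1$ spacelike Cauchy hypersurface. In $\tilde V$, the projection along $f$-lines from $\{f=b\}$ to $\tilde\Sigma$ is $e^{Cb^2}$-Lipschitz for the intrinsic distances.*

*Proof.* For $f=t$, Lemma 1 and (2) give $g_u\le e^{Cb^2}g_b$ for $u\le b$. The graph $\Sigma=\{t=u(x)\}$ has induced metric
$$g_{u(x)}-N^2du^2\le e^{Cb^2}g_b.$$
By Lemma 2(a), the same argument applies to $\rho_\epsilon$, with Lipschitz constant $e^{Cb(b+\epsilon)}$. Let $\epsilon\to0$. ∎

## 3. Proof of Theorem A

### 3.1. Convergence

For $f$-lines $x,y$, let $d^f_b(x,y)$ be their distance in the level $\{f=b\}$ of $\tilde V$. Lemma 3 gives $d^f_{a}\le e^{Cb^2}d^f_b$ for $a\le b$. Hence $\limsup_{a\to0}d^f_a\le\liminf_{b\to0}d^f_b$. So the limit $d_0^f$ exists, and
$$d_0^f\le e^{Cb^2}d_b^f.\tag{6}$$
The convergence is locally uniform, by equicontinuity.

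Let $\mathcal X_f$ be the completion of the metric space associated with the invariant pseudometric $d_0^f$. Let $s_f$ be its translation length function, and let $\ell_b^f$ be that of $d_b^f$. By (6), $s_f\le e^{Cb^2}\ell^f_b$. Also $\limsup_{b\to0}\ell_b^f(\gamma)\le d_0^f(x,\gamma x)$ for every $x$. Hence $\ell_b^f\to s_f$.

It remains to identify $\mathcal X_t$ with $\mathcal X_\rho$. Let $\{f,f'\}=\{t,\rho\}$. For $p\in\tilde V$ near the past end, let $\pi_f(p)\in\mathcal X_f$ be the class of the $f$-line through $p$.

Let $x$ be an $f'$-line, parametrised by proper time as $p(\sigma)$. The $f$-line through $p(\sigma+\delta)$ meets the $f$-level of $p(\sigma)$ at distance $|\delta|\sinh\vartheta+o(\delta)$ from $p(\sigma)$, where $\vartheta$ is the angle between the two gradients. By (6) and Lemma 2(c), the curve $\pi_f(p(\sigma))$ is $C$-Lipschitz. By (4), it has a limit $\Phi_f(x)\in\mathcal X_f$ at the past end, and
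$$d\big(\Phi_f(x),\pi_f(p)\big)\le C\,t(p)\qquad\text{for }p\in x.\tag{7}$$

Let $x,y$ be $f'$-lines, meeting $\{f=a\}$ at $p,q$. Fix $b$ and take $a$ small. By (6), and by Lemma 3 applied to $f'$,
$$d\big(\pi_f(p),\pi_f(q)\big)\le e^{C(a^2+b^2)}\,d_b^{f'}(x,y).$$
Let $a\to0$ and then $b\to0$. We find that $\Phi_f$ extends to an equivariant $1$-Lipschitz map $\mathcal X_{f'}\to\mathcal X_f$.

Applying (7) to both $\Phi_f$ and $\Phi_{f'}$ gives, for every $p\in x$,
$$d(\Phi_{f'}\Phi_f x,\,x)\le d(\Phi_fx,\pi_fp)+d(\Phi_{f'}\pi_fp,\pi_{f'}p)\le 2C\,t(p).$$
So $\Phi_t$ and $\Phi_\rho$ are mutually inverse isometries. This proves part 1.

### 3.2. The rate

Assume $\kappa\le0$ or $n=2$. Put $a_1=a_0/2$ and $d_a=d_a^\rho$.

**Step 1: geodesics of bounded length minimise.** Fix $B>0$ and $a\in(0,a_1)$. For $r\in[a,a_1]$ and small $\epsilon$, the manifolds $\tilde S^\epsilon_r$ are uniformly bi-Lipschitz to a fixed simply connected manifold with a cocompact isometry group. Hence there is $B'\geq B$, independent of $r$ and $\epsilon$, with the following property: two curves of length at most $B$ with the same endpoints are homotopic, with fixed endpoints, through curves of length at most $B'$.

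By Lemma 2(b), for small $\epsilon$ every exponential map of $\tilde S_r^\epsilon$ is nonsingular on the ball of radius $2B'$. By the Gauss lemma, such a homotopy lifts to that ball. So two geodesics of length at most $B$ with the same endpoints coincide. Every geodesic of length at most $B$ is therefore the unique minimiser between its endpoints, and its endpoints are not conjugate.

**Step 2: second variation.** Take two distinct gradient lines of $\rho_\epsilon$ whose distance $L(r)$ in $\tilde S_r^\epsilon$ is less than $B$ on $[a,a_1]$. By Step 1, the geodesic joining them depends smoothly on $r$.

Let $T$ be its unit tangent and $W=\nu+X$ the variation field. Here $X$ is tangent to the level and vanishes at the endpoints. Write $\perp$ for the component tangent to the level and orthogonal to $T$. Put $Y=(KT+D_TX)^\perp$. We have
$$\nabla_TW=KT+D_TX+K(T,X)\nu,\qquad\nabla_TT=K(T,T)\nu.$$
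Differentiating $\langle W,\nu\rangle=-1$ gives $\langle\nabla_WW,\nu\rangle=-K(X,X)$.

The endpoints move along geodesics of $\tilde V$, so the second variation formula has no boundary term. It reads
$$L''=\int\Big(|Y|^2-K(T,X)^2+K(T,T)K(X,X)+\kappa\big(1-|X^\perp|^2\big)\Big).$$
By the Gauss equation this is
$$L''=\kappa L+\int\Big(|Y|^2-\sec(T,X^\perp)\,|X^\perp|^2\Big).$$

On $[a,a_1]$ we have $|K|\le A:=C/a$ and $\sec\le\eta:=C\epsilon/a$. Since $D_TX^\perp=Y-(KT)^\perp$ and $X^\perp$ vanishes at the endpoints,
$$\int|X^\perp|^2\le B^2\int|D_TX^\perp|^2\le2B^2\Big(\int|Y|^2+A^2B\Big).$$
So $L''\ge\kappa L-2\eta A^2B^3$ as soon as $2\eta B^2\le1$.

Given $\rho$-lines $x,y$, approximate them by gradient lines of $\rho_\epsilon$, choose $B$ large, and let $\epsilon\to0$. The function $d_r=d_r(x,y)$ then satisfies
$$\partial_r^2d_r\ge\kappa d_r\ge-Cd_{a_1}$$
on $(0,a_1)$, in the sense of distributions. Thus $d_r+Cr^2d_{a_1}$ is convex on $[0,a_1]$. Consequently
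$$d_a(x,y)\le d_0(x,y)+Ca\,d_{a_1}(x,y),\tag{8}$$
with $C$ independent of $a,x,y$.

**Step 3: translation lengths.** Fix $a<a_1$ and $\gamma\neq1$. Take a shortest closed geodesic of $S_a^\epsilon$ in the class of $\gamma$, and lift it through a point of a fixed compact set. The corresponding conjugates of $\gamma$ range over a finite set. By Step 1, for each $m$ the lift minimises over $m$ periods once $\epsilon$ is small.

Pass to a subsequence and replace $\gamma$ by a conjugate. We obtain a $\rho$-line $x$ with
$$d_a(x,\gamma^mx)=m\,\ell_a^\rho(\gamma)\qquad\text{for all }m\geq1.$$
For any isometry of a metric space, $\lim d(x,\gamma^mx)/m$ is at most the translation length. Apply (8) to $x$ and $\gamma^mx$, divide by $m$, and let $m\to\infty$. This gives
$$\ell_a^\rho\le s+Ca\,\ell^\rho_{a_1}.$$

By (4) and Lemma 3, $\ell_t\le e^{Ct^2}\ell^\rho_{C_1t}$ for $t<a_1/C_1$. By (6), $s\le e^{Ct^2}\ell_t$. By Lemma 3, each of $s$, $\ell_t$ and $\ell_{a_1}^\rho$ is at most $C\ell_{t_0}$. These inequalities prove part 2; for $t\geq a_1/C_1$ the upper bound follows from $\ell_t\le C\ell_{t_0}$ alone. ∎

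## 4. A dual formula for length, and the proof of Theorem B

From now on $V=\Omega/\Gamma$ is flat with compact hyperbolic Cauchy surface. Let $\mathcal C$ be the closed future cone, and put $|v|=\sqrt{-\langle v,v\rangle}$ for $v\in\mathcal C$.

The second fundamental form of $M_t$ is positive definite. This is proved in [2, §3], using the splitting theorem of Choi and Treibergs [12]. The Gauss map $M_t\to\mathbb H^n/\Gamma$ is therefore a covering, and its lift $\tilde M_t\to\mathbb H^n$ is a diffeomorphism.

Let $\mathcal K_t=J^+(\tilde M_t)$ and $\mathcal K_0=\overline\Omega$. These are closed convex sets, with support functions
$$h_t(v)=h_{t,\beta}(v)=\sup_{x\in\mathcal K_t}\langle x,v\rangle .$$

In any regular domain, $\{\rho\ge a\}=\overline\Omega+a\mathbb H^n$ is a closed convex subset of $\mathbb R^{n,1}$, bounded by a Cauchy hypersurface of $\Omega$ [9, §4]. Its support function on $\mathcal C$ is $h_0-a|\cdot|$. So (4) gives
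$$h_0(v)-nt|v|\le h_t(v)\le h_0(v)-t|v|\qquad(v\in\mathcal C).\tag{9}$$
In particular, $h_0$ is finite on the interior of $\mathcal C$.

**Lemma 4.** *For $t_1,t_2>0$ we have $h_{t_1,\beta_1}+h_{t_2,\beta_2}\le h_{t_1+t_2,\beta_1+\beta_2}$ on $\mathcal C$.*

*Proof.* Denote the three functions by $h^1,h^2,h^3$, and put $t_3=t_1+t_2$. On $\mathbb H^n$, the operator $R_i=\operatorname{Hess}h^i-h^i\,\mathrm{Id}$ is the inverse of the shape operator. Thus $G(R_i)=t_i$, where for positive definite $R$
$$G(R)=\frac1{\operatorname{tr}R^{-1}}=\min_{\operatorname{tr}A=1}\operatorname{tr}(ARA^{\mathsf T}).$$
The second expression follows from the Cauchy–Schwarz inequality and shows that $G$ is superadditive. The first shows that $G$ is strictly increasing.

We have $h_{t,\beta}(\gamma v)=h_{t,\beta}(v)+\langle\beta_\gamma,\gamma v\rangle$ for every element of $\Gamma$. So $\phi=h^1+h^2-h^3$ descends to the compact manifold $\mathbb H^n/\Gamma$. At a positive maximum of $\phi$ we would have
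$$R_1+R_2-R_3=\operatorname{Hess}\phi-\phi\,\mathrm{Id}<0,$$
and hence $t_3>G(R_1+R_2)\ge t_1+t_2$. This is impossible, so $\phi\le0$.

The inequality extends to $\partial\mathcal C$, because the boundary values of a closed convex function are its limits along segments from the interior. ∎

Fix $\gamma\ne1$. Write its axis in $\mathbb H^n$, with unit speed, as
$$\omega(u)=e^u\xi_++e^{-u}\xi_-,$$
where $\xi_\pm$ are future null vectors with $\gamma\xi_\pm=e^{\pm\lambda}\xi_\pm$. Let $\mathcal Z$ be the set of maps $Z:\mathbb R\to\mathbb R^{n,1}$ such that:

- $Z(u)$ is a unit vector in $\omega(u)^\perp$;
- $Z(u+\lambda)=\gamma Z(u)$;
- $Z(u')-Z(u)\in\mathcal C$ whenever $u\le u'$.

Geometrically, the hyperplanes $Z(u)^\perp$ bound a $\gamma$-invariant nested family of half-spaces of $\mathbb H^n$. The set $\mathcal Z$ does not depend on $t$ or $\beta$. For $u\le u'$,
$$0\le-\langle Z(u')-Z(u),\omega(u)\rangle=-\langle Z(u'),\omega(u)\rangle\le\sinh(u'-u).\tag{10}$$
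The increments are causal, so (10) shows that the elements of $\mathcal Z$ are uniformly Lipschitz on $[0,\lambda]$. Hence $\mathcal Z$ is compact under uniform convergence on $[0,\lambda]$.

For $t\ge0$, define
$$J_t(Z)=J_{t,\beta}(Z)=\langle\beta_\gamma,Z(\lambda)\rangle-\int_0^\lambda h_t(Z')\,du .$$
The functional $J_t$ is upper semicontinuous on $\mathcal Z$. Indeed, $h_t$ is convex, lower semicontinuous and bounded below by a linear function, and convergence in $\mathcal Z$ implies weak $L^2$ convergence of the derivatives.

**Proposition 5.** *For $t>0$, we have $\ell_t(\gamma)=\max_{\mathcal Z}J_t$.*

*Proof.* Let $x(\sigma)$ be the unit speed lift to $\tilde M_t$ of a shortest closed geodesic in the class of $\gamma$. With $\ell=\ell_t(\gamma)$, we have $x(\sigma+\ell)=\gamma x(\sigma)+\beta_\gamma$. Its tangent $T$ satisfies $\dot T=K(T,T)\nu$, which is future timelike.

The functions $A_\pm=\langle T,\xi_\pm\rangle$ therefore have negative derivative. They satisfy $A_\pm(\sigma+\ell)=e^{\mp\lambda}A_\pm(\sigma)$, so $A_+>0>A_-$. Put
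$$u=\tfrac12\log(-A_-/A_+).$$
This function has positive derivative, increases by $\lambda$ over a period, and satisfies $\langle T,\omega(u)\rangle=0$. Reparametrise $x$ and $T$ by $u$. Then $T\in\mathcal Z$.

Let $Z\in\mathcal Z$. Both $T(u)$ and $Z(u)$ are unit vectors in the *positive definite* space $\omega(u)^\perp$, so $\langle T,Z\rangle\le1$. Integrating by parts,
$$\ell\ge\int_0^\lambda\langle x',Z\rangle\,du=\langle\beta_\gamma,Z(\lambda)\rangle-\int_0^\lambda\langle x,Z'\rangle\,du\ge J_t(Z).$$
For $Z=T$ both inequalities are equalities, because $T'$ is a positive multiple of $\nu$ and $\langle x,\nu\rangle=h_t(\nu)$. ∎

**Proof of Theorem B.** By Lemma 4,
$$J_{t_1+t_2,\beta_1+\beta_2}\le J_{t_1,\beta_1}+J_{t_2,\beta_2}.$$
Proposition 5 then gives
$$\ell(t_1+t_2,\beta_1+\beta_2)\le\ell(t_1,\beta_1)+\ell(t_2,\beta_2).$$
By Theorem A this extends to $t_i=0$. Homogeneity follows by dilating Minkowski space, so $\ell$ is convex. It is nondecreasing in $t$ because $h_t$ is nonincreasing.

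It follows that $(\ell_t(\gamma)-s(\gamma))/t$ decreases to a limit $c(\gamma)\ge0$ as $t\downarrow0$. For $\beta=0$, the leaf $\tilde M_t$ is the hyperboloid of radius $nt$, so $\ell(t,0)=n\lambda t$. The two remaining bounds are
$$\ell(t,\beta)\le\ell(0,\beta)+\ell(t,0),\qquad \ell(t,0)\le\ell(t,\beta)+\ell(0,-\beta).\qquad∎$$

## 5. The first-order term

### 5.1. The general formula

Let $p\in\partial\Omega$ have a spacelike support plane. Its normal cone and tangent cone are
$$C_p=\{v:h_0(v)=\langle p,v\rangle\},\qquad \Omega_p=\bigcup_{t>0}(\Omega-p)/t .$$
The cone $C_p$ is the convex hull of its null vectors [9, Corollary 4.12], so $\Omega_p$ is a regular domain. Every future timelike vector lies in some $C_p$, since $h_0$ is finite near it and hence subdifferentiable there.

We use the following theorem of Bonsante, Seppi and Smillie [11]: *for every regular domain and every $H>0$, there is a unique entire spacelike hypersurface of constant mean curvature $H$ having that domain as its domain of dependence.*

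Let $\Sigma_p$ be this hypersurface for $\Omega_p$, with $\operatorname{tr}K=1$. Define
$$\psi(v)=-\sup_{x\in\Sigma_p}\langle x,v\rangle\qquad(v\in C_p),$$
and put $\psi=0$ on $\partial\mathcal C$. Lemma 6 shows that these definitions are consistent.

Put $\varphi_t=(h_0-h_t)/t$ on the interior of $\mathcal C$, and $\varphi_t=0$ on $\partial\mathcal C$. By (9), we have $h_t=h_0-t\varphi_t$ and $|v|\le\varphi_t(v)\le n|v|$ on all of $\mathcal C$.

**Lemma 6.** *As $t\downarrow0$, the functions $\varphi_t$ decrease pointwise to $\psi$.*

*Proof.* By Lemma 4, homogeneity and (9), the function $t\mapsto h_t(v)$ is concave on $[0,\infty)$ for timelike $v\in\mathcal C$. So $\varphi_t$ decreases to a limit $\varphi_0$.

Fix $p$. The convex set $B_t=(\mathcal K_t-p)/t$ has support function
$$\frac{h_0-\langle p,\cdot\rangle}{t}-\varphi_t .$$
As $t\downarrow0$, this increases to the function equal to $-\varphi_0$ on $C_p$ and to $+\infty$ elsewhere. Thus the sets $B_t$ increase, and the closure $B$ of their union has that limit as its support function.

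Let $\rho_p$ be the cosmological time of $\Omega_p$. Since $|v|\le\varphi_0(v)\le n|v|$,
$$\{\rho_p\ge n\}\subset B\subset\{\rho_p\ge1\}.$$
So $B$ lies in the open set $\Omega_p$, while the support functions of $B$ and $\Omega_p$ agree on null vectors. Hence no null hyperplane supports $B$ at a point of $B$.

The convex graphs $\partial B_t$ converge locally uniformly to $\partial B$. By the previous paragraph, their slopes are locally bounded away from $1$. They satisfy $\operatorname{tr}K=1$ and $0\le K\le1$. This gives local $C^2$ bounds, and Schauder estimates give smooth convergence.

So $\partial B$ is an entire spacelike hypersurface with $\operatorname{tr}K=1$. It lies between two Cauchy hypersurfaces of $\Omega_p$, so its domain of dependence is $\Omega_p$. By uniqueness, $\partial B=\Sigma_p$. Hence $\varphi_0=\psi$ on $C_p$. ∎

**Theorem C.** *For every cocycle $\beta$ and every $\gamma\ne1$, we have $s(\gamma)=\max_{\mathcal Z}J_0$ and*
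$$c(\gamma)=\max\Big\{\int_0^\lambda\psi(Z')\,du\ :\ Z\in\mathcal Z,\ J_0(Z)=s(\gamma)\Big\}.$$

*Proof.* We use an envelope argument of Danskin type [13]. Write $s=s(\gamma)$ and $c=c(\gamma)$. We have
$$J_t(Z)=J_0(Z)+t\int_0^\lambda\varphi_t(Z')\,du .$$
Since $J_0\le J_t\le\ell_t(\gamma)$ for all $t$, we get $J_0\le s$. If $J_0(Z)=s$, then $\ell_t(\gamma)\ge s+t\int\psi(Z')$, and so $c\ge\int\psi(Z')$.

Conversely, let $t_j\downarrow0$ and let $Z_j$ maximise $J_{t_j}$. After passing to a subsequence, $Z_j\to Z\in\mathcal Z$. Fix $t>0$. For $t_j<t$, the inequalities $J_0\le s$ and $\varphi_{t_j}\le\varphi_t$ give
$$c\le\frac{\ell_{t_j}(\gamma)-s}{t_j}=\frac{J_0(Z_j)-s}{t_j}+\int\varphi_{t_j}(Z_j')\le\frac{J_t(Z_j)-s}{t}.$$
By upper semicontinuity of $J_t$,
$$c\le\frac{J_0(Z)-s}{t}+\int\varphi_t(Z').$$
Let $t\to0$. The integrals stay bounded, so $J_0(Z)=s$. Lemma 6 and dominated convergence then give $c\le\int\psi(Z')$. ∎

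### 5.2. Proof of Theorem D

By Lemma 1, the Gauss map $\tilde M_t\to\mathbb H^n$ is $(1/t)$-Lipschitz. So $\ell_t(\gamma)\ge t\lambda$, and $c(\gamma)\ge\lambda$ whenever $s(\gamma)=0$.

We recall Mess's description of $\Omega$ [14, 8, 9]. For a finite lamination it is the insertion of wedges used in [1]. Let $\mu$ be the transverse measure of $\mathcal L$. For $v\in\mathbb H^n\setminus\tilde{\mathcal L}$, put
$$p(v)=\int_{v_0}^v w\,d\mu,$$
where $v_0$ is a base point and $w$ is the unit normal to the leaves, pointing in the direction of travel. Then:

- $p(v)\in\partial\Omega$ and $p(\gamma v)=\gamma p(v)+\beta_\gamma$;
- on the interior of a gap $F$ the map $p$ is constant, and the normal cone at that point is the closed cone $C_F$ over $F$;
- $s(\gamma)$ is the transverse measure of the closed geodesic of $\gamma$.

The tangent cone at that point is determined by $C_F$. Hence $\psi|_{C_F}$ depends only on $F$.

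Let $P\neq P'$ be boundary leaves of $F$. Let $w$ be the unit normal of $P$ pointing into $F$, and $w'$ the unit normal of $P'$ pointing out of $F$. Define
$$D(F,P,P')=\sup\int\psi(Z'),\tag{11}$$
where $Z$ ranges over Lipschitz paths from $w$ to $w'$ in de Sitter space $\{\langle Z,Z\rangle=1\}$ with $Z'\in C_F$ almost everywhere.

**Bounds on $D$.** Let $\delta=\operatorname{dist}(P,P')$, so that $\langle w,w'\rangle=\cosh\delta$. Every causal path from $w$ to $w'$ in de Sitter space has length at most $\delta$. Since $\psi\le n|\cdot|$, we get $D\le n\delta$.

The de Sitter geodesic from $w$ to $w'$ is admissible and has length $\delta$. Indeed, if $\delta>0$, its unit velocity runs along the common perpendicular of $P$ and $P'$, which lies in $F$. If $\delta=0$, its velocity points to their common ideal point.

Moreover $\rho\ge(n-1)t$. For $n=2$ this is (4), and for simplicial $V$ it is the barrier estimate of [1, §2]. Hence $\psi\ge(n-1)|\cdot|$, and $D\ge(n-1)\delta$.

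**The formula.** Suppose $s(\gamma)>0$. The set $E=\{u:\omega(u)\in\tilde{\mathcal L}\}$ is the support of the measure induced by $\mu$ on the axis. It has Lebesgue measure zero. In the simplicial case it is discrete. For $n=2$, this is the standard fact that a geodesic lamination of a closed surface meets a transverse geodesic in a null set.

Choose the origin of $u$ outside $E$, and put $\alpha(u)=p(\omega(u))$. Then $d\alpha=w\,d\mu$. Integration by parts gives, for $Z\in\mathcal Z$,
$$s(\gamma)-J_0(Z)=\int_0^\lambda\big(1-\langle Z,w\rangle\big)\,d\mu+\int_0^\lambda\big(h_0(Z')-\langle\alpha,Z'\rangle\big)\,du .$$
Both integrands are nonnegative, and $w$ is continuous on $E$. So $J_0(Z)=s(\gamma)$ if and only if:

- $Z=w$ on $E$, and
- $Z'\in C_F$ almost everywhere on the interval that the axis spends in each gap $F$.

Theorem C now gives $c(\gamma)\le\sum_FD(F,P_F,P_F')$.

For the reverse inequality, choose an admissible path in (11) for each crossed gap, equivariantly under $\gamma$. Along such a path the functions $A_\pm=\langle Z,\xi_\pm\rangle$ are nonincreasing. The inequalities $A_+>0>A_-$ hold at both ends, hence throughout. So $u=\frac12\log(-A_-/A_+)$ is nondecreasing, and it is constant only where $Z$ is constant.

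We may therefore reparametrise each path by $u$, so that $Z(u)\perp\omega(u)$. It remains Lipschitz by (10), and the integral in (11) is unchanged because $\psi$ is homogeneous.

Set $Z=w$ on $E$. Since the leaves are disjoint, $w(u')-w(u)\in\mathcal C$ for $u\le u'$ in $E$. Thus the glued map belongs to $\mathcal Z$, and it satisfies $J_0(Z)=s(\gamma)$. Apply Theorem C and take the supremum over the chosen paths. This proves the formula.

**Consequences.** In the simplicial case, distinct leaves are at positive distance. Hence $c(\gamma)>0$ for every $\gamma\neq1$.

Let $n=2$. If every gap is an ideal triangle, then every closed geodesic crosses $\mathcal L$, and any two sides of a gap are at distance zero. Hence $c\equiv0$.

If $\mathcal L$ is empty, then $c(\gamma)=n\lambda>0$. In the remaining case some gap has at least four sides, and so it has two sides at positive distance. The axes of $\Gamma$ are dense among geodesics, so some axis crosses both of these sides. For the corresponding element, $c(\gamma)>0$. ∎
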